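\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}

\title{Chiral extensions with prescribed Schl\"afli symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a finite chiral polytope with regular facets. Apart from finitely many small values, we determine which numbers occur as the last entry of the Schl\"afli symbol of a finite chiral polytope with facets $\K$. They are the multiples of an integer computed from two adjacent facets of $\K$, and each occurs infinitely often. If $\K$ is a lattice, every number from $7$ on occurs. The same holds for orientably regular $\K$ when no orientation-reversing automorphism fixes all its facets.
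\end{abstract}

\section{Introduction}

An abstract polytope $\Po$ is an \emph{extension} of a polytope $\K$ if all its facets are isomorphic to $\K$. If $\Po$ is regular or chiral, then $\K$ determines its Schl\"afli symbol except for the final number, which we call the \emph{last entry} of $\Po$. It is natural to ask which last entries are possible. Pellicer \cite{Pel09} showed that every even number occurs for regular extensions of a regular polytope, whereas Hartley \cite{Har} showed that no odd number occurs for the hemicubes.

Less is known about chiral extensions. The facets of a chiral polytope are either orientably regular, or chiral with regular facets \cite[Proposition 9]{SW91}. For $\K$ of the second kind, Schulte and Weiss \cite{SW95} built an infinite universal chiral extension, and Cunningham and Pellicer \cite{CP} proved that there is a finite chiral extension whenever $\K$ is finite. Their last entry is always even and is not prescribed in advance. Montero \cite{Mon} obtained arbitrarily large last entries under additional hypotheses, for instance when $\K$ is dually bipartite. For orientably regular $\K$ (see \cite[Problem 27]{Pel12}), finite chiral extensions are known for special families, such as those in \cite{Pel10}, simplices \cite{CHO} and cubic toroids \cite{MT}. Some orientably regular polytopes have none \cite[Theorem 3.2]{Cun}.

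In this paper we attach two positive integers to $\K$, its \emph{period} $e(\K)$ and its \emph{reach} $p(\K)$. Both are read off from a pair of adjacent facets. The reach is at most half the number of flags of a facet, and both numbers equal $1$ if $\K$ is a lattice. Our main result strengthens the theorem of \cite{CP} under the same hypotheses.

\begin{theorem}\label{main}
Let $\K$ be a finite chiral $d$-polytope with regular facets.
\begin{itemize}
\item[(a)] The last entry of every finite chiral extension of $\K$ is a multiple of $e(\K)$.
\item[(b)] For every multiple $q$ of $e(\K)$ with $q>6p(\K)$, there are infinitely many non-isomorphic finite chiral extensions of $\K$ with last entry $q$.
\end{itemize}
\end{theorem}

The restriction in (a) is a real one: we give chiral polyhedra with arbitrarily large period. Thus Pellicer's theorem on even last entries has no chiral analogue. The method also applies to regular facets.

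\begin{theorem}\label{mainreg}
Let $\K$ be a finite orientably regular $d$-polytope, $d\ge3$, and suppose that no orientation-reversing automorphism of $\K$ fixes every facet. Then (a) and (b) of Theorem~\ref{main} hold for $\K$. Here $p(\K)=1$ and $e(\K)\le2$, so every even $q\ge8$ occurs.
\end{theorem}

The hypothesis on automorphisms holds for all lattices, and it is exactly what is needed for $\K$ to have finite chiral extensions with arbitrarily large chirality groups. As a by-product we decide which finite regular polytopes have a finite \emph{regular} extension with a given odd last entry $q\ge7$ (Theorem~\ref{odd}).

We start from the amalgamated product of \cite{SW95} and add one relation to fix the last entry. We then pass to finite quotients, an idea used for regular polytopes in \cite[Section 4C]{ARP}. Small cancellation theory controls the added relation, and theorems of Wise and Agol supply the finite quotients. Section~\ref{polytopes} defines the period and the reach, and Section~\ref{complexes} develops the tools on small cancellation complexes. Section~\ref{construction} contains the construction and the proof of Theorem~\ref{main}. Section~\ref{regular} treats regular polytopes, and Section~\ref{examples} gives examples.

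\section{Regular and chiral polytopes}\label{polytopes}

We use the standard theory of \cite{ARP} and \cite{SW91}. Groups act on the right, $\eps$ is the identity, and $d\ge3$ throughout.

Let $\K$ be a $d$-polytope with base flag $\Phi=\{F_{-1},F_0,\dots,F_d\}$, and write $\Phi^i$ for the flag that differs from $\Phi$ only in rank $i$. The polytope is \emph{regular} if its automorphism group $\G(\K)$ is transitive on flags. Then $\G(\K)$ is generated by involutions $\rho_0,\dots,\rho_{d-1}$ with $\Phi\rho_i=\Phi^i$. If the even words form a subgroup $\G^+(\K)$ of index $2$, then $\K$ is \emph{orientably regular}, and the remaining automorphisms \emph{reverse orientation}. The polytope is \emph{chiral} if there are two flag orbits and adjacent flags lie in different orbits. In that case we put $\G^+(\K)=\G(\K)$.

If $\K$ is chiral or orientably regular, then $\G^+(\K)$ is generated by rotations $\s_1,\dots,\s_{d-1}$ with $\Phi\s_i=(\Phi^i)^{i-1}$. Their orders form the Schl\"afli symbol, and
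\begin{equation}\label{rel}
(\s_i\s_{i+1}\cdots\s_j)^2=\eps\qquad(i<j).
\end{equation}
The stabilizer of $F_{d-1}$ in $\G^+(\K)$ is $\langle\s_1,\dots,\s_{d-2}\rangle$, and the common stabilizer of $F_0,\dots,F_{k-2}$ is $\langle\s_k,\dots,\s_{d-1}\rangle$. For regular $\K$, the common stabilizer of $F_0,\dots,F_{k-1}$ in $\G(\K)$ is $\langle\rho_k,\dots,\rho_{d-1}\rangle$.

The \emph{mirror image} of a word in the $\s_i$ is obtained by replacing $\s_1$ with $\s_1^{-1}$ and $\s_2$ with $\s_1^2\s_2$. In the regular case this is conjugation by $\rho_0$. The \emph{chirality group} $X(\K)$ is the normal closure in $\G^+(\K)$ of the mirror images of its relators. It is trivial exactly when $\K$ is regular \cite{BJS}.

We recognize extensions by the following criteria. Part (a) is \cite[Theorem 1 and Lemma 10]{SW91}, and part (b) is \cite[2E11 and 2E16]{ARP}.

\begin{lemma}\label{criterion}
(a) Let $\G=\langle\s_1,\dots,\s_d\rangle$ satisfy (\ref{rel}), where $\langle\s_1,\dots,\s_{d-1}\rangle$ is $\G^+(\K)$ with its standard generators. Suppose that
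\[\G^+(\K)\cap\langle\s_k,\dots,\s_d\rangle=\langle\s_k,\dots,\s_{d-1}\rangle\qquad(2\le k\le d).\]
Then $\G=\G^+(\Po)$ for a chiral or orientably regular extension $\Po$ of $\K$.

(b) Let $\G=\langle\rho_0,\dots,\rho_d\rangle$, where $\langle\rho_0,\dots,\rho_{d-1}\rangle$ is the group of a regular polytope $\K$ and $\rho_d$ is an involution commuting with $\rho_0,\dots,\rho_{d-2}$. Suppose that
\[\G(\K)\cap\langle\rho_k,\dots,\rho_d\rangle=\langle\rho_k,\dots,\rho_{d-1}\rangle\qquad(1\le k\le d).\]
Then $\G=\G(\Po)$ for a regular extension $\Po$ of $\K$.
\end{lemma}

Now let $\K$ be finite, and either orientably regular or chiral with regular facets. Let $F=F_{d-1}$, and let $F'$ be the other facet containing $F_{d-2}$. The polytope $F$ is orientably regular, and we denote the standard generators of its group by $\tau_0,\dots,\tau_{d-2}$. Put
\begin{equation}\label{data}
A=\G^+(\K),\quad B=\G(F),\quad C=\G^+(F),\quad s=\s_{d-2}\s_{d-1},\quad t=\tau_{d-3}.
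\end{equation}
We identify $C$ with the stabilizer of $F$ in $A$ by means of $\s_i=\tau_{i-1}\tau_i$.

Let $\Omega_\K$ consist of the faces of $\K$ of ranks $0,\dots,d-1$ together with the elements of $A$. Let $\Omega_F\subseteq\Omega_\K$ consist of the faces $x\le F$ and the elements of $C$. Then $A$ acts on $\Omega_\K$ and $B$ acts on $\Omega_F$, in both cases by conjugation on group elements. We write these actions as $x\cdot g$, and define an injection
\[\theta\colon\Omega_F\to\Omega_\K,\qquad\theta(x)=(x\cdot t)\cdot s.\]
Since $s$ takes $\Phi^{d-3}$ to $\Phi^{d-1}$, the map $\theta$ acts on faces as the isomorphism from $F$ to $F'$ that fixes every face of $F_{d-2}$.

The arrows $x\to\theta(x)$ split $\Omega_\K$ into directed cycles and directed paths. The \emph{period} $e(\K)$ is the least common multiple of the lengths of the cycles. The \emph{reach} $p(\K)$ is the largest number of arrows in one of the paths. The path $F\to F'$ shows that $p(\K)\ge1$. Also $p(\K)\le|C|$, because $\theta$ preserves rank and $F$ has at most $|C|$ faces of each rank.

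\begin{proposition}\label{values}
(a) If every common face of $F$ and $F'$ is a face of $F_{d-2}$, and in particular if $\K$ is a lattice, then $e(\K)=p(\K)=1$.

(b) If $\K$ is orientably regular, then $p(\K)=1$ and $e(\K)\le2$.
\end{proposition}

\begin{proof}
(a) Since $\theta$ is injective, it suffices to show that it fixes each element of $\Omega_F\cap\theta(\Omega_F)$. For faces this follows from the hypothesis. A group element $c$ in this set fixes $F$ and $F'$, and hence $F_{d-2}$. The automorphism $\theta(c)$ takes $\theta(x)$ to $\theta(x\cdot c)$ for every face $x\le F$. So it agrees with $c$ on $F_0,\dots,F_{d-2},F'$, and therefore equals $c$.

(b) Here $t$ acts as $\rho_{d-3}$ and $s=\rho_{d-3}\rho_{d-1}$. Thus $\theta$ is a restriction of the action of the involution $\rho_{d-1}$.
\end{proof}

The next proposition gives part (a) of Theorems~\ref{main} and~\ref{mainreg}.

\begin{proposition}\label{necessary}
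If a chiral extension $\Po$ of $\K$ has finite last entry $q$, then $e(\K)$ divides $q$.
\end{proposition}

\begin{proof}
Identify $\K$ with a facet of $\Po$, and extend $\Phi$ to a base flag $\Psi$ of $\Po$. The stabilizer of $F$ in $\G(\Po)$ acts faithfully on $F$, since no automorphism takes $\Psi$ to $\Psi^d$. It contains $C$ and the involution $s\s_d$, which takes $\Psi$ to $(\Psi^d)^{d-3}$ and so induces $t$ on $F$. Hence this stabilizer is $B$, with $t=s\s_d$. It follows that $\theta$ is a restriction of the action of $ts=\s_d^{-1}$ on the faces and automorphisms of $\Po$. So the length of each cycle of $\theta$ divides $q$.
\end{proof}

\section{Small cancellation complexes}\label{complexes}

In this section $p$ and $q$ are positive integers with $q>6p$. Paths and cycles have no repeated vertices, while walks may have them. Plane graphs are finite and may have loops and multiple edges. Their bounded faces are called \emph{regions}. A \emph{thread} is a walk without repeated edges whose inner vertices have degree $2$.

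We begin with a form of Greendlinger's lemma. The count in its proof is classical (see \cite[Chapter V]{LS} and \cite{Str}).

\begin{lemma}\label{count}
Let $D$ be a connected plane graph bounded by a cycle $c$, with at least two regions and no vertex of degree $1$. Suppose that the boundary walk of each region has length $q$, and that each thread with no edge in $c$ has length at most $p$. Then $c$ contains edge-disjoint paths, each running along one region, such that
\begin{itemize}
\item[(i)] either two of them have length at least $q-p$, or three have length greater than $q/2$;
\item[(ii)] at least $|c|/(4q)$ of them have length greater than $2p$.
\end{itemize}
In particular $|c|>q$.
\end{lemma}

\begin{proof}
Call a maximal thread \emph{outer} if it lies in $c$, and \emph{inner} otherwise. The required paths will be outer threads. Let $o(f)$ and $i(f)$ count the outer and inner threads in the boundary walk of a region $f$, with multiplicity. Each outer thread in this walk is followed by an inner one, so $i(f)\ge o(f)$. Put $\kappa(f)=6-i(f)-2o(f)$.

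Suppose that there are $n$ regions, $E$ maximal threads and $V$ vertices of degree at least $3$. Then $V-E+n=1$ and $3V\le2E$, so
\[\sum_f\kappa(f)=6n-2E\ge6.\]
Call $f$ \emph{long} if it has an outer thread of length greater than $2p$. Long regions have $\kappa(f)\le3$. Any other region satisfies $6p<q\le p\,i(f)+2p\,o(f)$, and so has $\kappa(f)\le-1$. Hence at least $n/4$ regions are long. Since $|c|\le qn$, this gives (ii).

If $\kappa(f)>0$, then $o(f)=1$ and $i(f)\le3$, and the outer thread of $f$ has length at least $q-p\,i(f)>q/2$. If there are fewer than three such regions, then there are two, and both have $i(f)=1$. This gives (i).
\end{proof}

A \emph{$(p,q)$-complex} is a simply connected $2$-complex $\Sigma$ obtained from a locally finite simple graph by attaching \emph{cells} along cycles of length $q$, so that each path of length $p+1$ lies on at most one cell. Thus $\Sigma$ satisfies the small cancellation condition $C'(1/6)$. Distances are measured in the graph.

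\begin{corollary}\label{cycles}
Let $\Sigma$ be a $(p,q)$-complex.
\begin{itemize}
\item[(a)] Every cycle $c$ that does not bound a cell contains edge-disjoint paths, each running along a cell, that satisfy (i) and (ii).
\item[(b)] Every closed walk of positive length without backtracking has more than $q/2$ consecutive edges along a cell.
\end{itemize}
\end{corollary}

\begin{proof}
By van Kampen's lemma (see \cite[Section 2]{MW}), there is a connected plane graph $D$ with a map to $\Sigma$ that takes its outer walk to $c$ and the boundary of each region bijectively to that of a cell, so that regions sharing an edge go to different cells. Since $c$ is a cycle, so is the outer walk of $D$. Lemma~\ref{count} now gives (a).

The walk in (b) has a subwalk that goes once around a cycle. Either this cycle bounds a cell, or one of the paths in (i) does not have the starting point of the subwalk as an inner vertex.
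\end{proof}

A connected subgraph $Y$ of $\Sigma$ is \emph{saturated} if it contains the whole boundary of a cell whenever it contains more than $2p$ consecutive edges of that boundary.

\begin{lemma}\label{convex}
Saturated subgraphs are isometrically embedded in $\Sigma$.
\end{lemma}

\begin{proof}
Suppose not. Let $\delta$ be a shortest path of $\Sigma$ among those that join two vertices $u,u'$ of $Y$ and are shorter than the distance from $u$ to $u'$ in $Y$. Then $\delta$ is a geodesic, and none of its edges or inner vertices lies in $Y$. Let $\gamma$ be a shortest path in $Y$ from $u$ to $u'$, so that $\gamma\cup\delta$ is a cycle. If it bounds a cell, then $|\gamma|>q/2>2p$, and saturation puts $\delta$ in $Y$. So we may take paths as in (i).

None of these paths lies in $\delta$ or in $\gamma$, since the rest of its cell would give a shortcut in $\Sigma$ or, by saturation, in $Y$. Hence each has $u$ or $u'$ as an inner vertex. So there are just two, of length at least $q-p$, one through $u$ and one through $u'$. The first has at most $q/2$ edges in $\delta$, and therefore at least $q/2-p>2p$ consecutive edges in $\gamma$. By saturation, $Y$ contains the first edge of $\delta$, a contradiction.
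\end{proof}

\begin{lemma}\label{rigid}
Suppose that every vertex of the $(p,q)$-complex $\Sigma$ has degree at least $3$. Then $\Sigma$ is infinite and is not quasi-isometric to a line. Moreover, an automorphism that moves all vertices a bounded distance is trivial.
\end{lemma}

\begin{proof}
Call a walk \emph{crooked} if it has no backtracking and no $2p+1$ consecutive edges along a cell. Any $2p$ consecutive edges lie on at most one cell, and there are always two ways to continue a walk without backtracking. So each finite crooked walk extends to a two-way infinite one. By Corollary~\ref{cycles}(b), crooked walks are paths. Hence $\Sigma$ is infinite. Crooked paths are vacuously saturated, so they are geodesics by Lemma~\ref{convex}.

No cycle consists of two crooked paths joined at their ends. Such a cycle cannot bound a cell, since $q>4p$. Each path in (i) would then have one of the two junctions as an inner vertex, which would give $q-p\le4p$. It follows that the intersection of two crooked paths is connected or empty.

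Let $\alpha\ne\beta$ be two-way infinite crooked paths. We claim that $\alpha$ does not stay within a bounded distance $\Delta$ of $\beta$. Suppose that it does. Some ray of $\alpha$ is disjoint from $\beta$. Take two vertices of this ray at distance $n>2\Delta$, and join them to $\beta$ by shortest paths, which are necessarily disjoint. Let $\delta$ and $\delta'$ be the parts of these paths from their last vertices on the ray onward. With a segment of the ray and a segment of $\beta$, they form a cycle $c$ of length at least $n-2\Delta$. Any subpath of $c$ that runs along a cell for more than $2p$ edges uses an edge of $\delta$ or $\delta'$. So (ii) gives $|c|\le\max(q,8q\Delta)$, which is false for large $n$. This proves the claim.

Any two edges at a vertex $u$ form a crooked path. So there are several two-way infinite crooked paths through $u$, and the intersection of all of them is $\{u\}$. By the claim, $\Sigma$ is not quasi-isometric to a line. The claim also shows that an automorphism of bounded displacement preserves each of these paths, and so it fixes $u$.
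\end{proof}

To end the section we state the results that we need on (Gromov) hyperbolic groups. A subgroup $H\le G$ is \emph{separable} if for each $g\notin H$ there is a normal subgroup $N$ of finite index in $G$ with $g\notin HN$. Two elements of infinite order are \emph{independent} if no nontrivial power of one is conjugate to a power of the other.

\begin{theorem}[Wise, Haglund--Wise, Agol]\label{special}
Let $G$ act on a $(p,q)$-complex with finite vertex stabilizers and finitely many vertex orbits. Then $G$ is hyperbolic, and the following hold.
\begin{itemize}
\item[(a)] Every quasiconvex subgroup of $G$, including the trivial one, is separable.
\item[(b)] If $g,g'\in G$ are independent, then there is $k_0\ge1$ such that, for all positive integers $a$ and $b$, the elements $g$ and $g'$ have orders $k_0a$ and $k_0b$ in some finite quotient of $G$.
\end{itemize}
\end{theorem}

Wise's cubulation theorem is usually quoted for free actions, so we indicate how this form follows from the literature. The complex satisfies a linear isoperimetric inequality, so $G$ is hyperbolic. Subdivide each edge once, and consider the equivalence relation on edges generated by being opposite in a cell. In a simply connected $C'(1/6)$ complex, its classes are walls with convex carriers \cite[Section 3]{Wise04}, and the number of walls separating two vertices is bounded below by a positive multiple of their distance \cite{AO}. The group $G$ permutes the walls, and each edge belongs to just one wall. So there are finitely many orbits of walls, and each wall stabilizer acts cocompactly on its wall and is quasiconvex. Therefore $G$ acts properly and cocompactly on the dual CAT(0) cube complex (see \cite{Sag} and \cite[Sections 5 and 7]{HrW}). A hyperbolic group with such an action is virtually special and satisfies (a), by \cite[Theorem 1.1 and Corollary 1.3]{Agol} and \cite{HaW}. Part (b) is Wise's omnipotence theorem for virtually special hyperbolic groups \cite{Wise21}; see also \cite[Corollary 1.3]{She}.

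The last result comes from \cite[Lemmas 3.4 and 3.8]{Ols}; see also \cite[Section 3]{MO}.

\begin{theorem}[Ol'shanskii]\label{ols}
Let $G$ be a subgroup of a hyperbolic group $\widetilde G$, and suppose that $G$ is not virtually cyclic. Then there is a largest finite subgroup $E\le\widetilde G$ normalized by $G$. Moreover, $G$ contains an element $g$ of infinite order such that every $y\in\widetilde G$ that conjugates a nontrivial power of $g$ to a power of $g$ lies in $\langle g\rangle E$.
\end{theorem}

\section{Extending chiral polytopes}\label{construction}

Let $\K$ and $A,B,C,s,t$ be as in (\ref{data}). Write $e=e(\K)$ and $p=p(\K)$, and fix a multiple $q$ of $e$ with $q>6p$. We will build a $(p,q)$-complex on which a suitable group acts, and obtain the extensions from finite quotients of that group.

Up to and including Proposition~\ref{quotients}, we use only the definitions of $\theta$, $e$ and $p$, and the following properties.
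\begin{itemize}
\item[$(*)$] The finite group $A$ acts on $\K$, the stabilizer of $F$ is $C$, and $s\in A\setminus C$ is an involution. The group $B=C\rtimes\langle t\rangle$, where $t$ has order $2$, acts on $F$, extending the action of $C$.
\end{itemize}

Define
\[U=A*_CB,\qquad\mu=ts,\qquad R=\langle\mu^q\rangle^U,\qquad G=U/R,\]
where $\langle\mu^q\rangle^U$ is the normal closure. The group $U$ acts on a tree $T$ whose vertices are the cosets $Ag$ and whose edges are the cosets $Bg$, with $Bg$ joining $Ag$ to $Atg$. This is the Bass--Serre tree \cite{Ser} with the vertices $Bg$ regarded as midpoints of edges. The vertex $v=A$ has stabilizer $A$ and degree $|A:C|$, and the common stabilizer of $v$ and $vt$ is $C$.

Put $v_i=v\mu^i$. The vertices $v_{-1}=vt$ and $v_1=vts$ are distinct neighbors of $v$, since $s\notin C$. So the $v_i$ form a two-way infinite path $L$. The element $\mu$ shifts $L$ by one step and $s$ reverses it, so $\langle s,t\rangle$ induces every automorphism of $L$. We call the paths $Lg$, for $g\in U$, \emph{lines}.

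Next we place a copy of $\K$ at each vertex of $T$. Take all pairs $(x,g)$, where $x$ is a face in $\Omega_\K$ and $g\in U$, and make the identifications
\[(x\cdot a,g)=(x,ag)\quad(a\in A),\qquad(x\cdot b,g)=(x,bg)\quad(b\in B,\ x\le F).\]
The first rule leaves one copy of the faces of $\K$ at each vertex of $T$. The second glues the copies at the two ends of each edge by a bijection between the faces of one facet of each. Since $T$ is a tree, no two faces of the same copy become identified, and the copies containing a given face lie on a subtree.

Let $\Omega$ consist of the resulting classes, which we still call faces, and the elements of $U$. The group $U$ acts on faces by right multiplication in the second coordinate, and on itself by conjugation. Identifying $x$ with $(x,\eps)$ makes $\Omega_\K$ a subset of $\Omega$, compatibly with the actions of $A$ and $B$. Put $\Omega_{vg}=\Omega_\K\cdot g$. Then
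\[\Omega_v\cap\Omega_{v_{-1}}=\Omega_F,\]
and $\mu$ acts on this set as $\theta$. For $x\in\Omega$, let $T_x$ be the subtree spanned by the vertices $u$ with $x\in\Omega_u$. If $x\in U$, these are the vertices fixed by $x$. Note that $T_{x\cdot g}=T_xg$.

\begin{lemma}\label{key}
(a) If $T_x$ contains $p+1$ edges of $L$, then $L\subseteq T_x$ and $x\cdot\mu^q=x$.

(b) If $L$ and $Lg$ share $p+1$ edges, then $Lg=L$ and $g^{-1}\mu^qg=\mu^{\pm q}$.
\end{lemma}

\begin{proof}
(a) After applying a power of $\mu$, we may assume that $T_x$ contains $v_0,v_{-1},\dots,v_{-p-1}$. Then $x\cdot\mu^i\in\Omega_F$ for $0\le i\le p$, so $\theta$ can be applied to $x$ at least $p+1$ times. By the definition of $p$, the element $x$ lies on a cycle of $\theta$. Hence $x\cdot\mu^i\in\Omega_v$ for all integers $i$, and $x\cdot\mu^e=x$.

(b) There is a path $J\subseteq L$ of length $p+1$ with $Jg\subseteq L$. Choose $h\in\langle s,t\rangle$ so that $gh$ fixes $J$ pointwise. By (a) with $x=gh$, the element $gh$ fixes $L$ pointwise and commutes with $\mu^q$. The result follows, since $h$ preserves $L$ and conjugates $\mu$ to $\mu^{\pm1}$.
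\end{proof}

Thus distinct lines share at most $p$ edges. Also, each line $Lg$ has two well-defined \emph{relators} $g^{-1}\mu^{\pm q}g$, which shift it by $q$ steps in opposite directions. Part (a) holds for every line and its relators. The next proof adapts the diagram method of \cite[Section V.11]{LS}, with lengths measured in $T$.

\begin{lemma}\label{free}
Every $r\in R\setminus\{\eps\}$ shifts some two-way infinite path of $T$ by at least $q$ steps. Hence $r$ moves every point of $T$ a distance at least $q$.
\end{lemma}

\begin{proof}
Consider a connected plane graph $D$ with universal cover $\widetilde D$, a homomorphism $h$ from the group of deck transformations to $R$, and a graph map $\varphi\colon\widetilde D\to T$ that takes edges to edges and satisfies $\varphi(z\gamma)=\varphi(z)h(\gamma)$. If a closed walk of $D$ lifts to a walk from $z$ to $z\gamma$, we call $h(\gamma)$ its \emph{holonomy}, and the image of the lift its \emph{development}. Up to conjugacy, the holonomy depends only on the free homotopy class of the walk. We call $D$, with $h$ and $\varphi$, a \emph{diagram for $r$} if
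\begin{itemize}
\item the boundary walk of each region develops to a path of length $q$ in a line, and its holonomy is the relator of that line taking the first vertex of the path to the last;
\item the outer walk has holonomy conjugate to $r$.
\end{itemize}

The outer walk of a connected plane graph is homotopic to a product of conjugates of the boundary walks of its regions, one for each. So if $r$ has a diagram with $n$ regions, it is a product of $n$ relators. Conversely, a product of $n$ relators has a diagram made of $n$ cycles joined by paths to a base vertex.

Let $n$ be the least number of relators with product $r$. We use induction on $n$. Among the diagrams for $r$ with $n$ regions, choose $D$ with the fewest edges. It has no vertex of degree $1$, since the boundary of a region does not backtrack and a pendant edge in the outer face could be deleted.

\emph{Step 1: a thread $J$ with regions on both sides has length at most $p$.} Suppose that it is longer. If the two regions are distinct, read both boundaries starting with the same lift of $J$. By Lemma~\ref{key}(b), their developments run along the same line in the same direction, so their holonomies are equal. Deleting an edge of $J$ merges the two regions into one with trivial holonomy. Then $r$ is a product of $n-2$ relators, a contradiction.

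If the same region $f$ lies on both sides, then its boundary has the form $JwJ^{-1}w'$, where $w$ is the outer walk of a subgraph surrounded by $f$. The holonomy $y$ of $w$ is a product of fewer than $n$ relators. The line of $f$ contains both the development of $J$ and its image under $y$, with opposite directions. By Lemma~\ref{key}(b), $y$ preserves and reverses this line. So $y\ne\eps$ and $y$ fixes a point of $T$, contrary to the induction hypothesis.

\emph{Step 2: every cycle of $D$ has length at least $q$.} The part of $D$ on or inside the cycle either has a single region or, by Step 1, satisfies the hypotheses of Lemma~\ref{count}. In particular $D$ is a simple graph. Its outer walk contains a cycle, and so has length at least $q$.

\emph{Step 3: the development of the outer walk, read cyclically, does not backtrack.} Suppose that it does so at consecutive edges $ab$ and $bc$. Since $D$ is simple and $b$ does not have degree $1$, we have $a\ne c$. Fold $ab$ onto $cb$ across the outer face. This is a homotopy equivalence onto a plane graph with the same regions. The map $\varphi$ agrees on each lifted pair of folded edges, so it passes to the new universal cover. We obtain a diagram for $r$ with fewer edges, a contradiction.

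By Step 3, repeating the outer walk in both directions develops to a two-way infinite path in $T$. A conjugate of $r$ shifts this path by the length of the outer walk, which is at least $q$.
\end{proof}

By Lemma~\ref{free}, the map $T\to T/R$ is a covering onto a simple graph, and it takes each line onto a cycle of length $q$. Let $\Sigma$ be obtained from $T/R$ by attaching one cell along each of these cycles. It is simply connected, since the relators generate $R\cong\pi_1(T/R)$. If a path of length $p+1$ lies on two cells, then a lift of it lies on a line over each, so the cells coincide by Lemma~\ref{key}(b). Thus $\Sigma$ is a $(p,q)$-complex.

The group $G$ acts transitively on the vertices of $\Sigma$, and the stabilizer of the image of $v$ is an isomorphic copy of $A$. So Theorem~\ref{special} applies to $G$. The order of $\mu$ in $G$ is exactly $q$.

For a face $x\in\Omega_\K$, let $H_x$ be the image in $G$ of the stabilizer of $x$ in $U$.

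\begin{lemma}\label{faces}
The subgroup $H_x$ is quasiconvex in $G$, and every element of $A\cap H_x$ fixes $x$.
\end{lemma}

\begin{proof}
We first show that, for $r\in R$ and a vertex $u$,
\begin{equation}\label{fix}
u,\ ur\in T_x\quad\Longrightarrow\quad x\cdot r=x.
\end{equation}
Use induction on the distance from $u$ to $ur$. If it is $0$, then $r=\eps$. Otherwise, by Corollary~\ref{cycles}(b), the path from $u$ to $ur$ contains a segment of a line, say from $a$ to $b$, whose length $k$ satisfies $q/2<k\le q$. This segment lies in $T_x$. By Lemma~\ref{key}(a), the relator $r_0$ of this line that moves $b$ in the direction of $a$ fixes $x$. The distance from $a$ to $br_0$ is $q-k<k$. Hence $urr_0\in T_x$ is closer to $u$ than $ur$ is. By induction $rr_0$ fixes $x$, and then so does $r$.

If $a\in A\cap H_x$, then $x\cdot a=x\cdot r$ for some $r\in R$. Both $x$ and $x\cdot r$ lie in $\Omega_v$, so $v$ and $vr^{-1}$ lie in $T_x$. By (\ref{fix}), $x\cdot a=x$.

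It also follows from (\ref{fix}) that any two of the trees $T_xr$, for $r\in R$, are equal or disjoint. Let $Y$ be their common image in $\Sigma$. A path of $Y$ that runs along a cell for more than $2p$ edges lifts to a segment of a line inside a single tree $T_xr$. By Lemma~\ref{key}(a), the whole line lies in that tree. Thus $Y$ is saturated, and by Lemma~\ref{convex} it is isometrically embedded.

Finally, a vertex $vg$ lies in $T_x$ exactly when $x\cdot g^{-1}$ lies in the finite set $\Omega_\K$. If $x\cdot g^{-1}=x\cdot g'^{-1}$, then $g^{-1}g'$ fixes $x$ and takes $vg$ to $vg'$. So $H_x$ acts on $Y$ with finitely many vertex orbits and finite stabilizers. It is therefore quasi-isometrically embedded in the hyperbolic group $G$, and hence quasiconvex.
\end{proof}

\begin{proposition}\label{quotients}
There is a normal subgroup $N_0$ of finite index in $G$ such that every normal subgroup $N$ of $G$ contained in $N_0$ has the following properties.
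\begin{itemize}
\item[(a)] The group $A$ embeds in $G/N$, and $\mu$ has order $q$ in $G/N$.
\item[(b)] For $0\le j\le d-1$, every element of $A\cap H_{F_j}N$ fixes $F_j$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) asks that $N$ avoid finitely many nontrivial elements. Part (b) asks that $H_{F_j}N$ avoid finitely many elements, which lie outside $H_{F_j}$ by Lemma~\ref{faces}. By that lemma and Theorem~\ref{special}(a), each of these requirements is met by some normal subgroup of finite index. Let $N_0$ be their intersection.
\end{proof}

We now return to the particular groups in (\ref{data}), and put $\s_d=st=\mu^{-1}$.

\begin{theorem}\label{extension}
For every normal subgroup $N\le N_0$ of finite index in $G$, the group $G/N$ is $\G^+(\Po)$ for a finite chiral or orientably regular extension $\Po$ of $\K$ with last entry $q$.
\end{theorem}

\begin{proof}
The elements $\s_1,\dots,\s_d$ generate $U$. Since $s=s^{-1}$, we have
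\[\s_{d-1}\s_d=\s_{d-2}^{-1}t=\tau_{d-2}.\]
Hence $\s_i\cdots\s_d=\tau_{i-1}$ for all $i<d$, and the relations (\ref{rel}) hold.

Let $2\le k\le d$. The elements $\s_k,\dots,\s_{d-1}$ fix $F_0,\dots,F_{k-2}$. So does $\s_d$, because $\theta$ does. By Proposition~\ref{quotients}(b), an element of $A$ whose image in $G/N$ lies in $\langle\s_k,\dots,\s_d\rangle$ fixes these faces as well. It therefore belongs to $\langle\s_k,\dots,\s_{d-1}\rangle$. Now apply Lemma~\ref{criterion}(a) and Proposition~\ref{quotients}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Proposition~\ref{necessary}. Since $\K$ is chiral, every extension in Theorem~\ref{extension} is chiral. A polytope with just two facets, both regular, is itself regular. So $\K$ has at least three facets, and the vertices of $\Sigma$ have degree at least $3$. By Lemma~\ref{rigid}, $G$ is infinite. By Theorem~\ref{special}(a), we can therefore choose $N\le N_0$ of arbitrarily large finite index, which gives (b).
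\end{proof}

\section{Extending regular polytopes}\label{regular}

When $\K$ is orientably regular, the extensions in Theorem~\ref{extension} may be regular, and we must choose $N$ so as to destroy the mirror symmetry. Let $W=\G(\K)$ and $W_F=\langle\rho_0,\dots,\rho_{d-2}\rangle$. With a new involution $\rho_d$, form
\[\widetilde U=W*_{W_F}\bigl(W_F\times\langle\rho_d\rangle\bigr).\]
Since $W_F$ contains odd words, the even subgroup of $\widetilde U$ has the same fundamental domain on the Bass--Serre tree as $\widetilde U$. So it is the amalgamated product of the even subgroups of the factors \cite[Section I.4]{Ser}. This product is $U$, with $\tau_i=\rho_i\rho_d$. Thus $\widetilde U$ acts on $T$, and the stabilizer $W$ of $v$ permutes the edges at $v$ as it permutes the facets of $\K$.

The element $\rho_0$ fixes $v$ and commutes with $\mu=\rho_d\rho_{d-1}$. So $\widetilde U$ permutes the lines and normalizes $R$, and $\widetilde G=\widetilde U/R$ acts on $\Sigma$ with vertex stabilizer $W$. Conjugation by $\rho_0$ takes each word in the $\s_i$ to its mirror image. Hence if $\G^+(\Po)=U/M$, then
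\begin{equation}\label{chir}
X(\Po)=(\rho_0M\rho_0)M/M.
\end{equation}

The next theorem, with Propositions~\ref{values} and~\ref{necessary}, proves Theorem~\ref{mainreg}.

\begin{theorem}\label{dichotomy}
Let $\K$ be a finite orientably regular $d$-polytope, and let $Z$ be the group of its automorphisms that fix every facet.
\begin{itemize}
\item[(a)] If $Z\le\G^+(\K)$, then for every multiple $q\ge7$ of $e(\K)$ there are finite chiral extensions of $\K$ with last entry $q$ and arbitrarily large chirality group.
\item[(b)] Otherwise, $|X(\Po)|\le|\G^+(F)|$ for every chiral extension $\Po$ of $\K$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The polytope $\K$ has at least three facets, since otherwise $\rho_0\in Z$. So Lemma~\ref{rigid} applies to $\Sigma$, and $G$ is not virtually cyclic. The group $\widetilde G$ is hyperbolic by Theorem~\ref{special}. Take $E$ and $g$ as in Theorem~\ref{ols}.

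The finite group $E$ is normalized by the vertex-transitive group $G$. So its elements move all vertices of $\Sigma$ a bounded distance, and by Lemma~\ref{rigid} they act trivially. In particular they lie in $W$ and fix every facet of $\K$. Thus $E\le Z\le A$, and $\langle g\rangle E\le G$.

Let $g'=\rho_0g\rho_0$. If some $y\in G$ conjugated a nontrivial power of $g'$ to a power of $g$, then $\rho_0y$ would lie in $\langle g\rangle E\le G$, which is false. So $g$ and $g'$ are independent in $G$.

Take $k_0$ from Theorem~\ref{special}(b), put $k=k_0|G:N_0|$, and let $\ell$ be any prime not dividing $k$. There is a finite quotient of $G$ in which $g$ and $g'$ have orders $k_0$ and $k_0\ell$. Let $N$ be the intersection of its kernel with $N_0$, and let $\Po$ be given by Theorem~\ref{extension}. Then $g^k\in N$, while the order of $\rho_0g^k\rho_0$ in $G/N$ is divisible by $\ell$. By (\ref{chir}), $\ell$ divides $|X(\Po)|$. In particular $\Po$ is chiral.

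(b) The group $Z$ is normal in $W$ and lies in $W_F$, so it is normal in $\widetilde U$. Let $w\in Z$ reverse orientation. The proof of Proposition~\ref{necessary} shows that $\G(\Po)=U/M$ for some $M$, and we have $\rho_0M\rho_0=w^{-1}Mw$. For $m\in M$, the commutator $m^{-1}w^{-1}mw$ lies in $Z\cap U\le C$. By (\ref{chir}), $X(\Po)$ is contained in the image of $C$.
\end{proof}

In a lattice every face is a meet of facets, so $Z$ is trivial. Proposition~\ref{values}(a) then gives the following.

\begin{corollary}
Let $\K$ be a finite polytope of rank at least $3$ that is orientably regular, or chiral with regular facets. If $\K$ is a lattice, then for every $q\ge7$ it has infinitely many finite chiral extensions with last entry $q$.
\end{corollary}

The number $7$ cannot be replaced by $5$. Indeed, the Coxeter group $[3,3,5]$ is finite, so the tetrahedron has only finitely many regular or chiral extensions with last entry $5$.

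The construction also yields regular extensions, whether or not $\K$ is orientable.

\begin{theorem}\label{odd}
Let $\K$ be a finite regular $d$-polytope with base facet $F$, let $F'=F\rho_{d-1}$, and let $q\ge7$ be odd. Then $\K$ has a finite regular extension with last entry $q$ if and only if $\rho_{d-1}$ fixes every common face of $F$ and $F'$ and commutes with every automorphism that fixes both $F$ and $F'$.
\end{theorem}

\begin{proof}
In place of (\ref{data}), take $A=\G(\K)$, $C=\langle\rho_0,\dots,\rho_{d-2}\rangle$, $B=C\times\langle t\rangle$ and $s=\rho_{d-1}$, with $t$ acting trivially on $F$. Then $(*)$ holds, and $\theta$ is the restriction to $\Omega_F$ of the action of $\rho_{d-1}$. So $p=1$ and $e\le2$, and the condition in the statement says that $e=1$.

In a regular extension, $\theta$ is a restriction of the action of $\rho_d\rho_{d-1}$. So an odd last entry forces $e=1$.

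Conversely, let $e=1$. Take $N_0$ from Proposition~\ref{quotients}, and put $\rho_d=t$. In $G/N_0$ the element $\rho_{d-1}\rho_d$ has order $q$, so $\rho_d\ne\eps$. For $1\le k\le d$, the elements $\rho_k,\dots,\rho_d$ of $U$ fix $F_0,\dots,F_{k-1}$. Proposition~\ref{quotients}(b) therefore gives the intersection conditions of Lemma~\ref{criterion}(b).
\end{proof}

Every facet of a hemicube contains all the vertices, and $\rho_{d-1}$ moves some of them. This accounts for Hartley's examples \cite{Har}.

\section{Extending two families of chiral maps}\label{examples}

We first consider the chiral toroidal maps $\{4,4\}_{(b,c)}$, with $b>c>0$. When $n=b^2+c^2$ is prime, Cunningham and Pellicer \cite{CP} found an extension of type $\{4,4,2(n-2)\}$.

\begin{corollary}
Let $b>c>0$. There are infinitely many finite chiral polytopes of type $\{4,4,q\}$ with facets $\{4,4\}_{(b,c)}$, for every $q\ge7$ if $(b,c)\ne(2,1)$, and for every $q\ge13$ if $(b,c)=(2,1)$.
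\end{corollary}

\begin{proof}
Take $F=[0,1]^2$ and $F'=[1,2]\times[0,1]$. Their union has diameter $\sqrt5$, so it embeds in the torus when $b^2+c^2>5$. Then Proposition~\ref{values}(a) applies.

For $(b,c)=(2,1)$, label the vertex $(x,y)$ by $x-2y$ modulo $5$. The map $\theta$ is induced by $(x,y)\mapsto(2-x,y)$. It fixes the vertices $1$ and $4$, and the others form the path $3\to0\to2$. The squares $F$ and $F'$ share only one edge, so only the identity fixes both. Hence $e=1$ and $p=2$. In both cases Theorem~\ref{main} gives the result.
\end{proof}

Our second family consists of embeddings of complete bipartite graphs, of the kind studied in \cite{JNS}. It shows that the period is unbounded.

\begin{theorem}
For every odd $m\ge3$ there is a finite chiral polyhedron of type $\{2m^2,m^2\}$ all of whose finite chiral extensions have last entry divisible by $2m$.
\end{theorem}

\begin{proof}
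Work in $\mathbb Z/m^3\mathbb Z$, and put $\alpha=-(1+m)$. Since $m$ is odd, $1+m$ has order $m^2$. So $\alpha$ generates the multiplicative group $V=\{x: x\equiv\pm1\bmod m\}$, of order $2m^2$. Let $A$ be generated by the affine maps
\[\s_1\colon x\mapsto\alpha^{-1}x,\qquad\s_2\colon x\mapsto1-\alpha(x-1).\]
They preserve $V$ and have orders $2m^2$ and $m^2$. Their product $s=\s_1\s_2$ is the involution $x\mapsto1+\alpha-x$. Since $\langle\s_1\rangle$ acts regularly on $V$ and $\s_2$ fixes $1$, we have $\langle\s_1\rangle\cap\langle\s_2\rangle=\{\eps\}$. By \cite[Theorem 1]{SW91}, $A=\G^+(\K)$ for a chiral or orientably regular polyhedron $\K$.

An element of $A$ fixing $1$ has the form $x\mapsto1+u(x-1)$ with $u\in V$. It takes $-1$ to $1-2u$, which must lie in $V$, so $u\equiv1\pmod m$. Thus the stabilizer of $1$ is $\langle\s_2\rangle$, and we may identify the vertices of $\K$ with $V$.

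The base edge joins $1$ to $\alpha$, and the base facet passes through all the vertices $\alpha^i$ in order. So $t$ acts on vertices as $x\mapsto\alpha/x$, and $\theta$ acts as the permutation $x\mapsto1+\alpha-\alpha/x$ of $V$. It preserves the set of $x\equiv1\pmod m$. On that set $x-\alpha$ is a unit, and
\[\frac{\theta(x)-1}{\theta(x)-\alpha}=\alpha\,\frac{x-1}{x-\alpha}.\]
If $\theta^k$ fixes $1+m$, it follows that $\alpha^k\equiv1\pmod{m^2}$. Since $\alpha^k\equiv(-1)^k(1+km)\pmod{m^2}$, this forces $2m\mid k$. Hence $2m$ divides $e(\K)$. By Proposition~\ref{values}(b), $\K$ is chiral, and Proposition~\ref{necessary} completes the proof.
\end{proof}

In particular, no finite set of last entries suffices to extend all finite chiral polyhedra.

Some questions remain. Theorems~\ref{main} and~\ref{mainreg} do not decide the finitely many multiples of $e(\K)$ that are at most $6p(\K)$. Theorem~\ref{dichotomy}(b) does not say which of the remaining orientably regular polytopes have a chiral extension. Finally, unlike the construction in \cite{CP}, our use of separability gives no explicit bound on the size of the smallest extension.

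\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, The virtual Haken conjecture (with an appendix by I. Agol, D. Groves and J. Manning), {\em Doc. Math.} {\bf 18} (2013), 1045--1087.

\bibitem{AO} G. Arzhantseva, D. Osajda, Infinitely presented small cancellation groups have the Haagerup property, {\em J. Topol. Anal.} {\bf 7} (2015), 389--406.

\bibitem{BJS} A. Breda D'Azevedo, G. Jones, E. Schulte, Constructions of chiral polytopes of small rank, {\em Canad. J. Math.} {\bf 63} (2011), 1254--1283.

\bibitem{CHO} M. Conder, I. Hubard, E. O'Reilly-Regueiro, Construction of chiral polytopes of large rank with alternating or symmetric automorphism group, {\em Adv. Math.} {\bf 452} (2024).

\bibitem{Cun} G. Cunningham, Non-flat regular polytopes and restrictions on chiral polytopes, {\em Electron. J. Combin.} {\bf 24} (2017); arXiv:1706.00940.

\bibitem{CP} G. Cunningham, D. Pellicer, Chiral extensions of chiral polytopes, {\em Discrete Math.} {\bf 330} (2014), 51--60; arXiv:1307.7007.

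\bibitem{HaW} F. Haglund, D. T. Wise, Special cube complexes, {\em Geom. Funct. Anal.} {\bf 17} (2008), 1551--1620.

\bibitem{Har} M. I. Hartley, Locally projective polytopes of type $\{4,3,\dots,3,p\}$, {\em J. Algebra} {\bf 290} (2005), 322--336.

\bibitem{HrW} G. C. Hruska, D. T. Wise, Finiteness properties of cubulated groups, {\em Compos. Math.} {\bf 150} (2014), 453--506.

\bibitem{JNS} G. Jones, R. Nedela, M. \v{S}koviera, Regular embeddings of $K_{n,n}$ where $n$ is an odd prime power, {\em European J. Combin.} {\bf 28} (2007), 1863--1875.

\bibitem{LS} R. C. Lyndon, P. E. Schupp, {\em Combinatorial Group Theory}, Springer, 1977.

\bibitem{MW} J. McCammond, D. T. Wise, Fans and ladders in small cancellation theory, {\em Proc. London Math. Soc.} {\bf 84} (2002), 599--644.

\bibitem{ARP} P. McMullen, E. Schulte, {\em Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{MO} A. Minasyan, D. Osin, Normal automorphisms of relatively hyperbolic groups, {\em Trans. Amer. Math. Soc.} {\bf 362} (2010), 6079--6103.

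\bibitem{Mon} A. Montero, On the Schl\"afli symbol of chiral extensions of polytopes, {\em Discrete Math.} {\bf 344} (2021); arXiv:2003.02933.

\bibitem{MT} A. Montero, M. Toledo, Chiral extensions of regular toroids, {\em Combinatorica} {\bf 45} (2025).

\bibitem{Ols} A. Yu. Ol'shanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, {\em Internat. J. Algebra Comput.} {\bf 3} (1993), 365--409.

\bibitem{Pel09} D. Pellicer, Extensions of regular polytopes with preassigned Schl\"afli symbol, {\em J. Combin. Theory Ser. A} {\bf 116} (2009), 303--313.

\bibitem{Pel10} D. Pellicer, A construction of higher rank chiral polytopes, {\em Discrete Math.} {\bf 310} (2010), 1222--1237.

\bibitem{Pel12} D. Pellicer, Developments and open problems on chiral polytopes, {\em Ars Math. Contemp.} {\bf 5} (2012), 333--354.

\bibitem{Sag} M. Sageev, Codimension-1 subgroups and splittings of groups, {\em J. Algebra} {\bf 189} (1997), 377--389.

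\bibitem{SW91} E. Schulte, A. I. Weiss, Chiral polytopes, in {\em Applied Geometry and Discrete Mathematics}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. {\bf 4} (1991), 493--516.

\bibitem{SW95} E. Schulte, A. I. Weiss, Free extensions of chiral polytopes, {\em Canad. J. Math.} {\bf 47} (1995), 641--654.

\bibitem{Ser} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem{She} S. Shepherd, Imitator homomorphisms for special cube complexes, {\em Trans. Amer. Math. Soc.} {\bf 376} (2023); arXiv:2107.10925.

\bibitem{Str} R. Strebel, Small cancellation groups, appendix to {\em Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. {\bf 83}, Birkh\"auser, 1990.

\bibitem{Wise04} D. T. Wise, Cubulating small cancellation groups, {\em Geom. Funct. Anal.} {\bf 14} (2004), 150--214.

\bibitem{Wise21} D. T. Wise, {\em The Structure of Groups with a Quasiconvex Hierarchy}, Ann. of Math. Stud. {\bf 209}, Princeton University Press, 2021.

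\end{thebibliography}
\end{document}
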